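\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[title]{appendix}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact design invariance for parametric martingale posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Predictive Bayesian regression requires a distribution for the future covariates, and inference should not depend on it. Sun and Fong gave a score-based update for which the posterior mean and covariance do not. We obtain invariance of the whole posterior. We first show that their update lacks this property unless the score is Gaussian, and that in logistic regression the design can shrink its credible intervals to a point. We then construct two updates that are exactly invariant for every sample size, dimension and identifiable design. The first adds a random information weight to their recursion and needs only finite Fisher information. The second is a preconditioned score update with no auxiliary randomness and asymptotic Fisher scaling. For bounded scores it reproduces any prescribed posterior with a mean, including the Bayesian one. For unbounded scores with finite kurtosis it does so up to an arbitrarily small, design-free contamination, which in general cannot be removed.
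\end{abstract}

\section{Introduction}

\subsection{Design invariance for martingale posteriors}
A martingale posterior \citep{fong2023} is the law of the limit of an estimator when future data are simulated from a sequence of predictives. In the parametric version \citep{holmes2023,fongyiu,fortini2025}, the predictive is a plug-in distribution and the estimator moves along the score. For regression, this predictive resampling also needs a distribution $P_X$ for the future covariates. An update is \emph{design invariant} if the law of its limit is the same for all $P_X$ that identify the parameter. The Bayesian posterior mean has this property under the posterior predictive, by the theorem of \citet{doob1949}.

\citet{sun2026} introduced this notion and studied it for plug-in predictives. Their Theorem~1 gives an update that is \emph{weakly} design invariant, meaning that the mean and covariance of the limit are free of $P_X$. Their Theorem~2 adds asymptotic normality as $n\to\infty$, with the dimension and the design held fixed. \citet{agnoletto2026} prove weak invariance for recursive least squares with location-scale predictives. They also observe that the whole law is invariant for Gaussian predictives, where the scheme is conjugate Bayes. We are not aware of an exact result for score-based updates outside this case.

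In this paper we replace weak invariance by exact invariance. Section~\ref{sec:limits} shows that the update has to change. For binary responses, it also shows that an invariant update cannot be both deterministic and a recursion in the posterior mean and covariance alone. Section~\ref{sec:main} shows that giving up either feature is enough. Theorem~\ref{thm:random} keeps the mean and covariance recursion. It yields the conclusions of both theorems of \citet{sun2026} in exact, finite-sample form and under weaker assumptions. Theorem~\ref{thm:det} keeps the deterministic score update and allows the posterior to be prescribed.

\subsection{Setup}
We use the model of \citet{sun2026}. Given $x\in\R^p$, the response has law $P_Y(\cdot\mid\beta^\top x)$ with density $p_Y$. The score $r(y\mid t)=(\partial/\partial t)\log p_Y(y\mid t)$ is measurable, and under $P_Y(\cdot\mid t)$ it has mean zero and variance $w(t)\in(0,\infty)$. Let $\nu_t$ be the law of the standardized score $r(Y\mid t)/w(t)^{1/2}$, and let $k(t)\in[1,\infty]$ be its fourth moment.

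The $n\ge1$ observations are fixed. They provide an estimate $\beta_n$ and a positive definite, possibly regularized, information matrix $\I_n$, so $p>n$ is allowed. For $i>n$ we draw $X_i\sim P_X$ independently of the past, and then $Y_i\sim P_Y(\cdot\mid t_i)$, where $t_i=\beta_{i-1}^\top X_i$. Write
\[
s_i=X_i\,r(Y_i\mid t_i),\quad \xi_i=\frac{r(Y_i\mid t_i)}{w(t_i)^{1/2}},\quad w_i=w(\beta_n^\top X_i),\quad \I_i=\I_n+\sum_{j=n+1}^i w_jX_jX_j^\top .
\]
Let $\F_i$ be generated by everything drawn up to step $i$, and let $E_i=E(\,\cdot\mid\F_{i-1},X_i)$. Given positive definite matrices $\Sigma_i$ with $\Sigma_n=\I_n^{-1}$, put
\begin{equation}\label{eq:hv}
h_i=w_iX_i^\top\Sigma_{i-1}X_i,\qquad v_i=\{w_i/(1+h_i)\}^{1/2}\,\Sigma_{i-1}X_i .
\end{equation}
By the Sherman--Morrison formula, the update of \citet{sun2026} can be written as
\begin{equation}\label{eq:sf}
\beta_i=\beta_{i-1}+v_i\,\xi_i,\qquad \Sigma_i=\Sigma_{i-1}-v_iv_i^\top=\I_i^{-1}.
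\end{equation}
Its limit $\beta_\infty$ has mean $\beta_n$, and has covariance $\I_n^{-1}$ whenever $\I_i^{-1}\to0$ almost surely. We call $P_X$ \emph{identifiable} if it satisfies the following condition, which involves no moments.

\begin{assumption}\label{as:id}
$P_X$ is not concentrated on a proper linear subspace of $\R^p$.
\end{assumption}

\section{The limits of weak design invariance}\label{sec:limits}

\subsection{Logistic example}
\citet{sun2026} suggest $P_X=\N(0,\kappa^2I_p)$ with a large $\kappa$ to speed up predictive resampling. In logistic regression, letting $\kappa$ grow can remove essentially all of the posterior spread while the variance stays fixed.

\begin{proposition}\label{prop:collapse}
Consider logistic regression with update \eqref{eq:sf} and $P_X=\N(0,\kappa^2I_p)$. Let $\beta_n\ne0$, and let $z\neq0$ be orthogonal to $\beta_n$. Then $z^\top\beta_\infty\to0$ in probability as $\kappa\to\infty$, although its variance is $z^\top\I_n^{-1}z$ for every $\kappa$.
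\end{proposition}

For example, if a sparse initial estimate sets a coefficient to zero, each equal-tailed credible interval for that coefficient shrinks to $\{0\}$. This happens at every sample size, so asymptotic normality cannot hold uniformly in the design.

\subsection{Rigidity}
Dependence on the design is not special to the logistic model.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $p\ge2$ and $\beta_n\ne0$. Update \eqref{eq:sf} is design invariant if and only if $\nu_t=\N(0,1)$ for every $t\in\R$. If it is not, two finitely supported identifiable designs already give different posteriors.
\end{theorem}

Thus \eqref{eq:sf} is not invariant for Student-$t$, Laplace, logistic, Poisson or gamma regression. One might hope that a better correction factor would repair this. For responses with finitely many values it cannot. Define a \emph{moment update} to be a measurable map $(\beta,\Sigma,x,y)\mapsto(\beta',\Sigma')$, with $0\prec\Sigma'\preceq\Sigma$, that has two properties:
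\begin{enumerate}
\item $(\beta',\Sigma')-(\beta,\Sigma)\to0$ as $x\to0$, uniformly over bounded sets of $(\beta,\Sigma)$;
\item from every initial $(\beta,\Sigma)$ and for every identifiable $P_X$, the iterates $\beta_i$ converge almost surely to a limit with mean $\beta$ and covariance $\Sigma$.
\end{enumerate}
For logistic regression, \eqref{eq:sf} with its weight function held fixed is a moment update.

\begin{proposition}\label{prop:nogo}
If the response space is finite, no moment update is design invariant from all initial values.
\end{proposition}

\section{Design invariant martingale posteriors}\label{sec:main}

\subsection{Randomized update rule}
One could force invariance by replacing $\xi_i$ in \eqref{eq:sf} with a Gaussian quantile transform of $Y_i$, but this discards the score at every step. We keep the score and change the information weight. If $\xi_i$ is viewed as a stopped Brownian motion, the variance used at step $i$ is proportional to the stopping time, which \eqref{eq:sf} replaces by its mean.

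We use Skorokhod's embedding in the following form \citep[Chapter~22]{kallenberg}. Let $B$ be a standard Brownian motion and $\nu$ a law with mean zero and variance one. There is a pair $U_-\le0\le U_+$, independent of $B$ and with law measurable in $\nu$, such that the hitting time $\tau$ of $\{U_-,U_+\}$ satisfies
\begin{equation}\label{eq:sk}
B(\tau)\sim\nu,\qquad E(\tau)=1,\qquad E(\tau^2)\le4\int u^4\,\nu(du).
\end{equation}
After drawing $Y_i$, draw $(B_i,\tau_i)$ from this construction for $\nu_{t_i}$, conditionally on $B_i(\tau_i)=\xi_i$. We cap the time so that $\Sigma_i$ stays positive definite, and then restore its mean. Let
\[
T_i=1+\frac1{2h_i},\qquad \gamma_i=\frac{1-E_i(\tau_i\wedge T_i)}{T_i-E_i(\tau_i\wedge T_i)}\in[0,1).
\]
Using an independent coin, set $\sigma_i=T_i$ with probability $\gamma_i$, and $\sigma_i=\tau_i\wedge T_i$ otherwise. If $X_i=0$, set $\sigma_i=\tau_i$. In all cases $E_i(\sigma_i)=1$. With $h_i$ and $v_i$ as in \eqref{eq:hv}, the update is
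\begin{equation}\label{eq:random}
\beta_i=\beta_{i-1}+v_i\,B_i(\sigma_i),\qquad \Sigma_i=\Sigma_{i-1}-\sigma_i\,v_iv_i^\top .
\end{equation}
The innovation $B_i(\sigma_i)$ equals $\xi_i$ whenever $\sigma_i<T_i$. For logistic regression at $t_i=0$, the variable $\tau_i/4$ has the P\'olya--Gamma law $\mathrm{PG}(1,0)$, so \eqref{eq:random} is related to the data augmentation of \citet{polson2013}.

Invariance of \eqref{eq:random} needs no further condition on the model. To compare it with \eqref{eq:sf} we use two assumptions, both implied by either version of Assumption~4 in \citet{sun2026}.

\begin{assumption}\label{as:model}
The function $w$ is continuous, and $k$ is bounded on compact sets.
\end{assumption}

\begin{assumption}\label{as:tail}
Either $P_X$ has compact support, or $w$ and $k$ are bounded and $E_{P_X}(\|X\|^2)<\infty$.
\end{assumption}

\begin{theorem}[Exact design invariance]\label{thm:random}
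Under update \eqref{eq:random}, $(\beta_i,\F_i)$ is a martingale bounded in $L^2$, and the following hold for every model, $n$ and $p$.
\begin{enumerate}
\item[(i)] We have $\beta_\infty\sim\N(\beta_n,\I_n^{-1})$ if and only if Assumption~\ref{as:id} holds.
\item[(ii)] The same law is obtained for every fixed design with $\I_i^{-1}\to0$, and then
$E\{(\beta_\infty-\beta_N)(\beta_\infty-\beta_N)^\top\}\preceq\I_N^{-1}$ for all $N\geq n$.
\item[(iii)] Under Assumptions~\ref{as:id}--\ref{as:tail}, almost surely $\Sigma_i\I_i\to I_p$ and $B_i(\sigma_i)=\xi_i$ for all large $i$.
\end{enumerate}
\end{theorem}

By (ii), the mean squared truncation error is never larger than that of \eqref{eq:sf}. By (iii), the step is eventually the score step in \eqref{eq:sf} multiplied by a matrix that tends to the identity.

\subsection{Deterministic update rule}\label{sec:det}
We now remove the auxiliary randomness, the exceptional steps and the restriction to a Gaussian posterior. The update will have the usual stochastic gradient form
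\begin{equation}\label{eq:det}
\beta_i=\beta_{i-1}+a_i\,G_i\,s_i .
\end{equation}
Here $G_i\succeq0$ is a function of the earlier pairs $(X_j,Y_j)$, and the scalar $a_i\in(0,1]$ may also depend on $X_i$. Neither uses $P_X$.

We obtain $\beta_i$ as the mean of a measure-valued martingale, updated by a clipped version of the linearized likelihood ratio $1+s_i^\top(\theta-\beta_{i-1})$. Measure-valued martingales that collapse under linear tilts are the localization schemes of \citet{eldan2013} and \citet{chen2022}. Resolving a given law through observations of a prescribed distribution is also the idea of posterior matching \citep{shayevitz2011}. Here the innovations are dictated by the model and may be unbounded, and the mean must be exactly linear in the score. We handle large scores by holding back a small heavy-tailed reserve.

Fix any law $\Pi^\circ$ on $\R^p$ with mean $\beta_n$, and fix $\delta\in(0,1)$. We also allow $\delta=0$ if the score is \emph{bounded}, meaning that $\sup_{y,\,|t|\le K}|r(y\mid t)|<\infty$ for all $K$. Let $R_z$ be the law with mean $z$ and density
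\[
R_z(\theta)=C_p\,d(z)^4\{d(z)+\|\theta-z\|\}^{-p-4},\qquad d(z)=1+\|z-\beta_n\|,
\]
and write $R=R_{\beta_n}$. For $i>n$ set
\[
\rho_i=i^{-4/9},\qquad M_i=i^{3/7}/8,\qquad \pi_i=\delta\, i^{-5/3}\Big/\sum_{j>n}j^{-5/3},
\]
and let $\delta_i=\sum_{j>i}\pi_j$. The state is a measure $\mu_i$ of mass $1-\delta_i$, with $\mu_n=(1-\delta)\Pi^\circ$. Step $i$ has three parts.

\begin{enumerate}
\item \emph{Preconditioner.} Define
\[
\chi_i(\theta)=(\theta-c_i)\min\{1,\rho_i/\|\theta-c_i\|\},\qquad G_i=\int(\theta-c_i)\,\chi_i(\theta)^\top\mu_{i-1}(d\theta),
\]
where $c_i$ is the solution of $\int\chi_i\,d\mu_{i-1}=0$ of least norm. The solutions are the minimizers of the integrated loss of \citet{huber1964}, which is convex and coercive, so $c_i$ is well defined.
\item \emph{Scalar factor.} For $a>0$, let
\[
e_i=\one(\|as_i\|>M_i),\qquad z_i=\frac{\int\theta\,\mu_{i-1}(d\theta)+4aG_is_i}{1-\delta_{i-1}} .
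\]
Take $a=a_i$ to be the largest of $1,1/2,1/4,\ldots$ for which
\begin{equation}\label{eq:budget}
E_i\{e_i\,d(z_i)^4\}\le\pi_i .
\end{equation}
\item \emph{State.} Write $[W]_i=W-E_i(W)$ and $\bar s_i=[(1-e_i)a_is_i]_i$. Set $\mu_i=L_i\,\mu_{i-1}+\eta_i$, where
\[
L_i(\theta)=1+\bar s_i^\top\chi_i(\theta)-\tfrac14[e_i]_i,\qquad
\eta_i=\pi_iR+\tfrac14(1-\delta_{i-1})\,[e_iR_{z_i}]_i .
\]
\end{enumerate}
When $\delta=0$ the reserve disappears, and the last part is simply $\mu_i=(1+a_is_i^\top\chi_i)\,\mu_{i-1}$.

\subsection{Prescribed posteriors and Fisher scaling}
Let $J(\beta)=E_{P_X}\{w(\beta^\top X)XX^\top\}$ be the Fisher information of one imputed pair.

\begin{theorem}[Exact design invariance with a prescribed posterior]\label{thm:det}
Under Assumption~\ref{as:model}, update \eqref{eq:det} is well defined and has the following properties for every $n$ and $p$.
\begin{enumerate}
\item[(i)] For every identifiable $P_X$, $(\beta_i,\F_i)$ is a uniformly integrable martingale and
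\[
\beta_\infty\sim(1-\delta)\,\Pi^\circ+\delta R .
\]
\item[(ii)] Suppose also that Assumption~\ref{as:tail} holds, and that $\Pi^\circ$ has a finite covariance and a positive continuous density. Then almost surely
\[
i\,G_i\to J(\beta_\infty)^{-1},
\]
and for each $K$ we have $a_i=1$ for all large $i$ with $\|X_i\|\le K$.
\end{enumerate}
\end{theorem}

Student-$t$, Laplace and logistic regression have bounded scores. There we may take $\delta=0$, let $\Pi^\circ$ be the Bayesian posterior and start at its mean. A score update with plug-in predictives then returns exactly the Bayesian posterior under every identifiable design. For unbounded scores, a Gaussian $\Pi^\circ$ with covariance $\{\I_n^{-1}-\delta\operatorname{Cov}(R)\}/(1-\delta)$ and a small $\delta$ give an invariant posterior with the same mean and covariance as \eqref{eq:sf}. Part (ii) says that the update asymptotically takes the natural gradient step of \citet{fongyiu} for the design in use, without being given that design.

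\begin{remark}
The reserve cannot be dropped in general. Suppose that $\int e^{cu^2}\nu_t(du)=\infty$ for all $c>0$ and all $t$, as in Poisson and gamma regression. Let $\beta_i=\beta_{i-1}+g_i\xi_i$ be any uniformly integrable martingale in which $g_i$ is chosen before $Y_i$. If $E\exp(c\|\beta_\infty\|^2)<\infty$ for some $c>0$, the same holds for $\beta_i$ by Jensen's inequality. But $E_i\exp(c\|\beta_i\|^2)=\infty$ on $\{g_i\ne0\}$, so every $g_i$ vanishes almost surely. In these models, no update of the form \eqref{eq:det} can reach a nondegenerate Gaussian law, or the Bayesian posterior under a Gaussian prior. For the same reason, exceptional steps are unavoidable in Theorem~\ref{thm:random}.
\end{remark}

\subsection{Practical considerations}
A step of \eqref{eq:random} costs $O(p^2)$ operations and a one-dimensional simulation, although $\Sigma_i$ can no longer be shared across trajectories. The proof shows that $\beta_N+\Sigma_N^{1/2}Z$, with $Z\sim\N(0,I_p)$ independent, has the exact posterior law for every $N$. The hybrid sampler of \citet{fongyiu} therefore has no truncation error here. Update \eqref{eq:det} requires integrals against $\mu_i$. It establishes what score updates can achieve, and we do not propose it as a fast sampler. All of our limits are taken under predictive resampling; for frequentist calibration, see \citet{wang2026}.

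\begin{appendices}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section*{Summary of Appendix}
Section~\ref{app:gen} collects standard facts. Sections~\ref{app:collapse}--\ref{app:nogo} prove the results of Section~\ref{sec:limits}, and Sections~\ref{app:random} and~\ref{app:det} prove the two invariance theorems.

\section{General facts}\label{app:gen}
For $\Sigma\succ0$ and weights $w_j>0$,
\begin{equation}\label{eq:var}
u^\top\Big(\Sigma^{-1}+\sum_jw_jx_jx_j^\top\Big)^{-1}u
=\min_{b}\Big\{\Big(u-\sum_jb_jx_j\Big)^{\!\top}\Sigma\Big(u-\sum_jb_jx_j\Big)+\sum_j\frac{b_j^2}{w_j}\Big\}.
\end{equation}
With one term this is the Sherman--Morrison formula, and the general case follows by induction.

The vectors
\begin{equation}\label{eq:Z}
Z_i=\{w_i/(1+w_iX_i^\top\I_n^{-1}X_i)\}^{1/2}X_i
\end{equation}
are independent, identically distributed and bounded. Under Assumption~\ref{as:id}, $E(Z_iZ_i^\top)\succ0$. Since $\I_i\succeq\sum_{n<j\le i}Z_jZ_j^\top$, it follows that $\I_i^{-1}\to0$ almost surely. For update \eqref{eq:sf}, the telescoping argument of \citet{sun2026} gives
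\begin{equation}\label{eq:rem}
E\{(\beta_\infty-\beta_N)(\beta_\infty-\beta_N)^\top\mid\F_N\}=E\Big(\sum_{i>N}v_iv_i^\top\Bigm|\F_N\Big)\preceq\I_N^{-1}.
\end{equation}

We use the martingale strong law \citep[Theorem~2.18, after stopping]{hall1980} in the following form. If $D_i$ is $\F_i$-measurable, $E_i(D_i)=0$ and $q>0$, then $\sum_{j\le i}D_j=o(i^q)$ almost surely on the event $\{\sum_ii^{-2q}E_i\|D_i\|^2<\infty\}$.

Under Assumptions~\ref{as:model} and~\ref{as:tail}, the sequences $w_i$, $w(t_i)$ and $k(t_i)$ are almost surely bounded if $(\beta_i)$ is. Since $\|X\|^2$ is then integrable, we also have almost surely
\begin{equation}\label{eq:sums}
\|X_i\|^2=o(i),\qquad\sum_ii^{-2}\|X_i\|^4<\infty,\qquad\sum_ii^{-10/9}\|X_i\|^2<\infty .
\end{equation}
The second statement follows by truncating $\|X_i\|^2$ at $i$.

\section{Proof of Proposition \ref{prop:collapse}}\label{app:collapse}
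The variance is as stated because $\I_i^{-1}\to0$. Let $N=n+\lfloor\kappa/(\log\kappa)^{1/2}\rfloor$. We show that $\beta_i$ barely moves before step $N$, and that little variance in direction $z$ remains afterwards.

In the logistic model, $e^{-|t|}/4\le w(t)\le e^{-|t|}$ and $E_i|\xi_i|=2w(t_i)^{1/2}$. Also $\|v_i\|^2\le\|\I_n^{-1}\|$, and $t_i\sim\N(0,\kappa^2\|\beta_{i-1}\|^2)$ given $\F_{i-1}$. Let $\varsigma$ be the first $i$ with $\|\beta_i-\beta_n\|>\|\beta_n\|/2$. On $\{i\le\varsigma\}$ we obtain $E(\|\beta_i-\beta_{i-1}\|\mid\F_{i-1})\le C/\kappa$. Hence $E\|\beta_{N\wedge\varsigma}-\beta_n\|\to0$, and so $\beta_N\to\beta_n$ in probability.

Next write $X_i=u_i\beta_n/\|\beta_n\|^2+\kappa W_i$, where $u_i=\beta_n^\top X_i$ is independent of $W_i$, a standard normal vector in $\beta_n^\perp$. The event $|u_i|\le\log\kappa$ has probability of order $(\log\kappa)/\kappa$. With probability tending to one, it therefore occurs for at least $p-1$ indices up to $N$. For the first $p-1$ such indices, $w_j\ge1/(4\kappa)$, and $z=\sum_jb_jW_j$ with coefficients whose law is free of $\kappa$. Using the coefficients $b_j/\kappa$ in \eqref{eq:var} gives
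\[
z^\top\I_N^{-1}z=O_P\{(\log\kappa)^2/\kappa^2\}+O_P(1/\kappa).
\]
The left side is at most $z^\top\I_n^{-1}z$, so its mean tends to zero. By \eqref{eq:rem}, $z^\top(\beta_\infty-\beta_N)\to0$ in $L^2$. \qed

\section{Proof of Theorem \ref{thm:rigid}}
If every $\nu_t$ is standard normal, then given the design the $\xi_i$ are independent standard normals. Since $\sum_iv_iv_i^\top=\I_n^{-1}$, we have $\beta_\infty\sim\N(\beta_n,\I_n^{-1})$.

Conversely, suppose that all finitely supported identifiable designs give the same posterior. For $x\ne0$, let $Q_x$ be the law of $x^\top(\beta_\infty-\beta_n)/(x^\top\I_n^{-1}x)^{1/2}$. It is weakly continuous in $x$ and unchanged when $x$ is multiplied by a positive constant. Define $h=w(\beta_n^\top x)\,x^\top\I_n^{-1}x$ and
\[
b_j=\Big\{\frac1{1+(j-1)h}-\frac1{1+jh}\Big\}^{1/2},\qquad j\ge1 .
\]
Let $\xi_1^x,\xi_2^x,\ldots$ be the standardized scores under the constant design $X_i\equiv x$. Take $P_X$ to be a mixture of the point mass at $x$, with weight $1-\varepsilon$, and the uniform law on a basis. With probability at least $(1-\varepsilon)^m$, the first $m$ covariates equal $x$. Given this event, the variable defining $Q_x$ equals $\sum_{j\le m}b_j\xi_j^x$ plus a remainder, whose second moment is at most $(1+mh)^{-1}$ by \eqref{eq:rem}. Letting $\varepsilon\to0$ and then $m\to\infty$ shows that $Q_x$ is the law of $\sum_jb_j\xi_j^x$.

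Fix $t\in\R$ and a nonzero $z\perp\beta_n$, and take $x=t\beta_n/\|\beta_n\|^2+\kappa z$. Then $\xi_1^x\sim\nu_t$. As $\kappa\to\infty$ we have $h\to\infty$, so $b_1\to1$ and $\sum_{j>1}b_j^2\to0$. Thus $Q_x\to\nu_t$. Continuity also gives $Q_x\to Q_z$, so $\nu_t=Q_z$ for all $t$.

The $\xi_j^x$ are therefore independent with common law $Q_z$. Now take $x=\kappa z$ with $\kappa\to0$. Then $\sum_jb_j^2=1$ and $\max_jb_j^2\le h\to0$, so Lindeberg's theorem gives $Q_z=Q_x\to\N(0,1)$. \qed

\section{Proof of Proposition \ref{prop:nogo}}\label{app:nogo}
Suppose that an invariant moment update exists, and start it at $(\beta,\Sigma)$. By the Markov property, $\beta_i$ and $\Sigma_i$ are the mean and covariance of $\beta_\infty$ given $\F_i$. In particular $\Sigma_i\downarrow0$. Fix $u\in\R^p$, write $\iota$ for the imaginary unit, and let
\begin{equation}\label{eq:Phi}
\Phi_i=\exp(\iota\,u^\top\beta_i-u^\top\Sigma_iu/2).
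\end{equation}
Then $|\Phi_i|\le1$ and $\Phi_i=\Phi_{i-1}e^{\iota A_i+D_i/2}$, where $A_i=u^\top(\beta_i-\beta_{i-1})$ and $D_i=u^\top(\Sigma_{i-1}-\Sigma_i)u\ge0$. Both $A_i$ and $A_i^2-D_i$ have mean zero given $\F_{i-1}$.

Let $\varsigma$ be the first $i$ with $\|\beta_i-\beta\|>K$, and let $\varepsilon\in(0,1)$. If $P_X$ is identifiable and supported close enough to zero, then $|A_i|,D_i\le\varepsilon$ for $i\le\varsigma$. For these $i$,
\[
\big|e^{\iota A_i+D_i/2}-1-\iota A_i+(A_i^2-D_i)/2\big|\le C\varepsilon(A_i^2+D_i).
\]
Summing up to $\varsigma$, and using $P(\varsigma<\infty)\le\operatorname{tr}(\Sigma)/K^2$, we find
\[
\big|Ee^{\iota u^\top\beta_\infty}-\Phi_n\big|\le2C\varepsilon\,u^\top\Sigma u+2\operatorname{tr}(\Sigma)/K^2 .
\]
The left side does not depend on $P_X$, so it is zero. The posterior from each initial $(\beta,\Sigma)$ is therefore $\N(\beta,\Sigma)$.

Now use a finitely supported identifiable design. Conditioning on one step expresses $\N(\beta,\Sigma)$ as a finite mixture of the laws $\N(\beta_{n+1},\Sigma_{n+1})$. Distinct Gaussian laws are linearly independent \citep{yakowitz1968}, so the state almost surely never moves. This contradicts $\Sigma_i\downarrow0$. \qed

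\section{Proof of Theorem \ref{thm:random}}\label{app:random}

\subsection{Invariance}
Since $1+h_i-\sigma_ih_i\ge1/2$, the Sherman--Morrison formula shows that $\Sigma_i\succ0$ and
\begin{equation}\label{eq:prec}
\Sigma_i^{-1}=\Sigma_{i-1}^{-1}+\frac{\sigma_i}{1+h_i-\sigma_ih_i}\,w_iX_iX_i^\top .
\end{equation}
Fix the design sequence. Given $\F_{i-1}$, the process $B_i$ is a Brownian motion, because $\xi_i\sim\nu_{t_i}$. If $X_i\neq0$, then $\sigma_i$ is a bounded stopping time for its filtration enlarged by $U_\pm$ and the coin. Optional stopping gives, for real $b$,
\[
E_i\{B_i(\sigma_i)\}=0,\qquad E_i\{B_i(\sigma_i)^2\}=1,\qquad E_i\exp\{\iota bB_i(\sigma_i)+b^2\sigma_i/2\}=1 .
\]
By the first two identities, $(\beta_i)$ is a martingale whose increments have covariance $E(\Sigma_{i-1}-\Sigma_i)$. Hence $E\|\beta_i-\beta_n\|^2\le\operatorname{tr}(\I_n^{-1})$. By the third, with $b=u^\top v_i$, the process $\Phi_i$ defined by \eqref{eq:Phi} is a bounded martingale. Thus $E(\Phi_N)=\Phi_n$ for every $N$.

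We claim that $E(\Sigma_i)\preceq\I_i^{-1}$. We have $E_i(\Sigma_i)=\Sigma_{i-1}-v_iv_i^\top=(\Sigma_{i-1}^{-1}+w_iX_iX_i^\top)^{-1}$. By \eqref{eq:var} and induction, for every constant $b$,
\[
u^\top E(\Sigma_i)u\le(u-bX_i)^\top\I_{i-1}^{-1}(u-bX_i)+b^2/w_i .
\]
Minimizing over $b$ proves the claim.

If $\I_i^{-1}\to0$, the decreasing sequence $\Sigma_i$ therefore tends to zero almost surely. Bounded convergence gives $Ee^{\iota u^\top\beta_\infty}=\Phi_n$, and the covariance of $\beta_\infty-\beta_N$ is $E(\Sigma_N)$. This proves (ii). Conditioning on a random design and using Section~\ref{app:gen} gives sufficiency in (i).

For necessity, suppose that $z^\top X=0$ almost surely for some $z\neq0$. By \eqref{eq:prec}, $\Sigma_i\I_nz=z$ for all $i$, so $z^\top\I_nv_i=0$. Then $z^\top\I_n\beta_\infty$ is constant, and the posterior is degenerate.

\subsection{Comparison with update \eqref{eq:sf}}
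By \eqref{eq:sk},
\[
1-E_i(\tau_i\wedge T_i)=E_i(\tau_i-T_i)_+\le E_i(\tau_i^2)/(4T_i)\le k(t_i)/T_i .
\]
So $\gamma_iT_i^2\le2k(t_i)$ if $T_i>2$, while $\gamma_iT_i^2\le4$ otherwise. Thus $E_i(\sigma_i^2)\le8k(t_i)$. The martingale strong law and \eqref{eq:sums} now give, almost surely,
\[
\frac1i\sum_{n<j\le i}\sigma_jw_jX_jX_j^\top\to J(\beta_n)\succ0,\qquad
\frac1i\sum_{n<j\le i}\sigma_jZ_jZ_j^\top\to E(Z_{n+1}Z_{n+1}^\top)\succ0,
\]
with $Z_j$ as in \eqref{eq:Z}. The first limit implies $\sigma_iw_i\|X_i\|^2=o(i)$. The increment in \eqref{eq:prec} dominates $\sigma_iZ_iZ_i^\top$, so the second implies $\|\Sigma_i\|=O(1/i)$. Hence $\sigma_ih_i\to0$, and $h_i\to0$ by \eqref{eq:sums}.

Since $T_ih_i\ge1/2$ when $X_i\neq0$, we have $\sigma_i=\tau_i$ for all large $i$. Finally, \eqref{eq:prec} gives $\Sigma_i^{-1}/i\to J(\beta_n)$, which is also the limit of $\I_i/i$. \qed

\section{Proof of Theorem \ref{thm:det}}\label{app:det}

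\subsection{Proof outline}
Let $\Pi_i=\mu_i+\delta_iR$. We show that $\Pi_i$ is a martingale of probability measures with mean $\beta_i$, and that it concentrates on sets much smaller than the clipping radius $\rho_i$. Part (i) then follows as in Doob's theorem. On those sets the clipping is inactive, and a Laplace approximation gives part (ii).

\subsection{The measure-valued martingale}
\begin{lemma}\label{lem:mart}
The construction is well defined, and $\eta_i\ge\frac34\pi_iR$, $E_i(e_i)\le\pi_i$ and $|L_i-1|\le1/2$. Each $\Pi_i$ is a probability measure with mean $\beta_i$, and $E_i(\Pi_i)=\Pi_{i-1}$.
\end{lemma}
\begin{proof}
We use induction on $i$. If $\delta>0$, then \eqref{eq:budget} holds for small $a$ by dominated convergence, since $k(t_i)<\infty$. If the score is bounded, then $e_i=0$ for small $a$. So $a_i$ exists, and $E_i(e_i)\le\pi_i$ because $d\ge1$.

The inequality $d(z)+\|\theta-z\|\ge1+\|\theta-\beta_n\|$ gives $R_z\le d(z)^4R$. By \eqref{eq:budget},
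\begin{equation}\label{eq:dom}
E_i(e_iR_{z_i})\le\pi_iR,
\end{equation}
which gives the bound on $\eta_i$. The bound on $L_i$ follows from
\begin{equation}\label{eq:tilt}
|\bar s_i^\top\chi_i|\le2M_i\rho_i=i^{-1/63}/4 .
\end{equation}
Hence $\mu_i\ge0$, and it has a finite first moment. Moreover,
\[
\Pi_i-\Pi_{i-1}=(\bar s_i^\top\chi_i)\,\mu_{i-1}+\tfrac14\big[e_i\{(1-\delta_{i-1})R_{z_i}-\mu_{i-1}\}\big]_i .
\]
Both terms have total mass zero and are centred under $E_i$. Since $\int\chi_i\,d\mu_{i-1}=0$, we have $G_i=\int\theta\chi_i^\top d\mu_{i-1}$. The first moments of the two terms are therefore $G_i\bar s_i$ and $G_i[e_ia_is_i]_i$, which sum to $a_iG_is_i$.
\end{proof}

By the lemma, the laws $P(d\omega)\,\Pi_i(\omega,d\theta)$, with $\omega$ the pairs drawn up to step $i$, are consistent in $i$. Kolmogorov's extension theorem provides a random vector $\vartheta$ whose conditional law given $\F_i$ is $\Pi_i$ for every $i$. Thus $\vartheta\sim(1-\delta)\Pi^\circ+\delta R$, and $\beta_i=E(\vartheta\mid\F_i)$ is a uniformly integrable martingale.

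Let $V_i=\int(1+\|\theta\|)\,\Pi_i(d\theta)$. This is a nonnegative martingale, so it is almost surely bounded. Note that $\|\beta_i\|\le V_i$ and $\|G_i\|\le\rho_iV_{i-1}$.

\begin{lemma}\label{lem:info}
Fix $K$. On $\{V_{i-1}\le K,\ \|X_i\|\le K\}$, we have $a_i=1$ for all $i$ beyond a deterministic index, and $E_i(\bar s_i\bar s_i^\top)=w(t_i)X_iX_i^\top+o(1)$ uniformly. If $P_X$ is identifiable and $K$ is large, there is $c>0$ such that $E(\bar s_i\bar s_i^\top\mid\F_{i-1})\succeq cI_p$ on $\{V_{i-1}\le K\}$, for all $i$ beyond a deterministic index.
\end{lemma}
\begin{proof}
On the first event $|t_i|\le K^2$, so $E_i\|s_i\|^4\le C$. With $a=1$ and $e_i=1$, we have $d(z_i)\le C(1+\rho_i\|s_i\|)\le2C\|s_i\|/M_i$. The left side of \eqref{eq:budget} is then $O(i^{-12/7})$, which is $o(\pi_i)$ if $\delta>0$. If the score is bounded, it is zero for large $i$. So $a_i=1$ for large $i$, and then
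\[
E_i\|s_i-\bar s_i\|^2\le E_i(e_i\|s_i\|^2)\le CM_i^{-2}\to0 .
\]
This proves the first statement. For the second, $w$ is bounded away from zero on $[-K^2,K^2]$, and $E\{XX^\top\one(\|X\|\le K)\}\succ0$ for large $K$.
\end{proof}

\subsection{Concentration and invariance}
Let $N$ range over large powers of two. Put $\ell=\lceil N^{7/8}\rceil$ and $\varepsilon=N^{-9/20}$, so that $\varepsilon=o(\rho_N)$. For $i\ge\ell$, define $\lambda_i=L_i\cdots L_{\ell+1}\,\mu_\ell$, which depends on $N$. Then $\lambda_i\le\mu_i$. Both $\lambda_i$ and $\Pi_i-\lambda_i$ are nonnegative measure-valued martingales, and $\Pi_\ell-\lambda_\ell=\delta_\ell R$ with $\delta_\ell=O(N^{-7/12})$.

\begin{lemma}\label{lem:conc}
Let $P_X$ be identifiable. There are $\F_N$-measurable sets $S_N$ of diameter at most $11\varepsilon$ such that, almost surely, for all large $N$ and all $i\ge N$,
\[
\vartheta\in S_N,\qquad\lambda_i(S_N^c)\le N^{-3},\qquad\int(1+\|\theta\|)\,d(\Pi_i-\lambda_i)\le N^{-4/7}.
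\]
\end{lemma}
\begin{proof}
Fix a large $K$ and let $\Omega_i=\{\max_{j<i}V_j\le K\}\in\F_{i-1}$. Partition $[-N^4,N^4]^p$ into $O(N^{5p})$ cells of diameter at most $\varepsilon$. We first show that two separated cells cannot both keep their mass.

Let $A$ and $A'$ be cells at distance at least $4\varepsilon$, and let $\ell<i\le N$. We may assume that both have positive $\lambda_{i-1}$-mass. One of them, say $A$, is at distance at least $2\varepsilon$ from $c_i$, and this choice is $\F_{i-1}$-measurable. For large $N$ we have $\rho_i\ge2\varepsilon$, so $\|\chi_i\|\ge2\varepsilon$ on $A$. Since $\chi_i$ is $1$-Lipschitz, its $\lambda_{i-1}$-average $\bar\chi$ over $A$ has norm at least $\varepsilon$. Now
\[
\lambda_i(A)=(1+\zeta)\lambda_{i-1}(A),\qquad\zeta=\bar s_i^\top\bar\chi-\tfrac14[e_i]_i,
\]
and similarly $\lambda_i(A')=(1+\zeta')\lambda_{i-1}(A')$. Both $\zeta$ and $\zeta'$ are conditionally centred and at most $1/2$ in absolute value. By Lemma~\ref{lem:info}, on $\Omega_i$,
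\[
E(\zeta^2\mid\F_{i-1})\ge c\varepsilon^2/2-\pi_i\ge c\varepsilon^2/4,
\]
because $\pi_i=O(N^{-35/24})$. For $|\zeta|\le1/2$ we have $(1+\zeta)^{1/2}\le1+\zeta/2-\zeta^2/16$. The Cauchy--Schwarz inequality therefore gives, on $\Omega_i$,
\[
E\{(1+\zeta)^{1/4}(1+\zeta')^{1/4}\mid\F_{i-1}\}\le(1-c\varepsilon^2/64)^{1/2}.
\]
Iterating over $\ell<i\le N$, we obtain for some $c'>0$
\begin{equation}\label{eq:pair}
E\big[\{\lambda_N(A)\lambda_N(A')\}^{1/4}\one_{\Omega_N}\big]\le\exp(-c'N^{1/10}).
\end{equation}

Let $A^*$ be the first cell of largest $\lambda_N$-mass, and let $S_N$ be the union of the cells at distance less than $4\varepsilon$ from it. Every other cell satisfies $\lambda_N(A)\le\{\lambda_N(A)\lambda_N(A^*)\}^{1/4}$. The expected $\lambda_N$-mass outside $[-N^4,N^4]^p$ is at most the $\Pi_n$-mass there, which is $O(N^{-4})$. Summing \eqref{eq:pair} over all separated pairs thus gives $E\{\lambda_N(S_N^c)\one_{\Omega_N}\}=O(N^{-4})$.

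The conditional law of $\vartheta$ and the maximal inequality for nonnegative martingales now yield
\begin{align*}
P(\vartheta\notin S_N,\ \Omega_N)&\le O(N^{-4})+\delta_\ell,\\
P\Big\{\sup_{i\ge N}\lambda_i(S_N^c)>N^{-3},\ \Omega_N\Big\}&=O(N^{-1}),\\
P\Big\{\sup_{i\ge\ell}\int(1+\|\theta\|)\,d(\Pi_i-\lambda_i)>N^{-4/7}\Big\}&=O(N^{4/7}\delta_\ell)=O(N^{-1/84}).
\end{align*}
These bounds are summable over powers of two. The Borel--Cantelli lemma gives the result on $\{\sup_iV_i\le K\}$, and we let $K\to\infty$.
\end{proof}

By Lemma~\ref{lem:conc}, $\vartheta$ is an almost sure limit of $\F_N$-measurable points. Hence $\beta_i=E(\vartheta\mid\F_i)\to\vartheta$ almost surely, which proves part (i).

\subsection{Fisher scaling}
Assume the hypotheses of part (ii). The statement about $a_i$ follows from Lemma~\ref{lem:info} and the boundedness of $V_i$. The estimates below hold almost surely, with constants that may depend on the sample path. Given $i$, let $N$ be the power of two with $N\le i<2N$. Let $\B_i$ be the closed ball of radius $\rho_i/2$ about $\vartheta$, and write $J=J(\vartheta)\succ0$.

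\medskip\noindent\emph{Step 1: reduction to a local covariance.}
By Lemma~\ref{lem:conc}, $\mu_i(S_N)\to1$, so
\[
0=\int\chi_{i+1}\,d\mu_i=\chi_{i+1}(\vartheta)+O(\varepsilon)+o(\rho_i).
\]
It follows that
\begin{equation}\label{eq:centre}
\|c_i-\vartheta\|=o(\rho_i).
\end{equation}
For large $i$, neither $\chi_i$ nor $\chi_{i+1}$ is clipped on $\B_i$, and $S_N\subset\B_i$. Let $\lambda_i'$ be the restriction of $\lambda_i$ to $\B_i$. The nonnegative martingale $\int\|\theta\|^2d\Pi_i$ is bounded, so Lemma~\ref{lem:conc} and the Cauchy--Schwarz inequality give
\[
\int(1+\|\theta\|)\,d(\mu_i-\lambda_i')\le N^{-4/7}+O(N^{-3/2})=o(i^{-5/9}).
\]
Since $\|\chi_{i+1}\|\le i^{-4/9}$, we deduce
\[
\int(\theta-c_{i+1})\,d\lambda_i'=o(1/i),\qquad
G_{i+1}=\int(\theta-c_{i+1})(\theta-c_{i+1})^\top d\lambda_i'+o(1/i).
\]
The mass of $\lambda_i'$ tends to one. It therefore suffices to show that its normalization has covariance $\{J^{-1}+o(1)\}/i$.

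\medskip\noindent\emph{Step 2: strong laws.} We claim that
\begin{equation}\label{eq:lln}
\sum_{n<j\le i}\bar s_j=o(i^{5/9}),\qquad\frac1i\sum_{n<j\le i}\bar s_j\bar s_j^\top\to J .
\end{equation}
We have $E_j\|\bar s_j\|^2\le C\|X_j\|^2$ and $E_j\|\bar s_j\|^4\le C\|X_j\|^4$. By \eqref{eq:sums}, the martingale strong law gives the first claim, and allows us to replace $\bar s_j\bar s_j^\top$ by $E_j(\bar s_j\bar s_j^\top)$ in the second. For $\|X_j\|\le K$, this equals $w(\vartheta^\top X_j)X_jX_j^\top+o(1)$, by Lemma~\ref{lem:info} and $\beta_j\to\vartheta$. The strong law for $w(\theta^\top X)XX^\top\one(\|X\|\le K)$ holds simultaneously for all $\theta$, by continuity of $w$. The remaining terms contribute at most $CE\{\|X\|^2\one(\|X\|>K)\}$ in the limit. Letting $K\to\infty$ proves \eqref{eq:lln}.

\medskip\noindent\emph{Step 3: the accumulated tilt.}
Since $\sum_jE(e_j)\le\delta$, only finitely many $e_j$ are nonzero. So there is $j_0$ such that, for $j>j_0$ and $\theta\in\B_j$, we have $e_j=0$ and
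\[
L_j(\theta)=1+\tfrac14E_j(e_j)+\bar s_j^\top(\theta-c_j).
\]
Consequently,
\[
\|\nabla\log L_j(\theta)-\bar s_j\|\le2\|\bar s_j\|^2\|\theta-c_j\|+M_j\pi_j,\qquad
\nabla^2\log L_j(\theta)=-\frac{\bar s_j\bar s_j^\top}{L_j(\theta)^2}.
\]
Here $\sum_jM_j\pi_j<\infty$, and $L_j\to1$ uniformly by \eqref{eq:tilt}. Summation by parts in \eqref{eq:lln} gives $\sum_{j\le i}\|\bar s_j\|^2\rho_j=O(i^{5/9})$. Let $H_{m,i}=\sum_{m<j\le i}\log L_j$. By \eqref{eq:centre} and \eqref{eq:lln}, uniformly in $j_0\le m\le i$,
\begin{equation}\label{eq:grad}
\sup_{\B_i}\|\nabla H_{m,i}\|=O(i^{5/9}),\qquad\nabla H_{m,i}(\vartheta)=o(i^{5/9}).
\end{equation}
Since $\ell=o(i)$, we also have
\begin{equation}\label{eq:hess}
\nabla^2H_{\ell,i}=-i\{J+o(1)\}\quad\text{uniformly on }\B_i .
\end{equation}
Let $\hat\theta_i$ maximize $H_{\ell,i}$ on $\B_i$. Expanding the inequality $H_{\ell,i}(\hat\theta_i)\ge H_{\ell,i}(\vartheta)$ with \eqref{eq:grad} and \eqref{eq:hess} gives $\|\hat\theta_i-\vartheta\|=o(\rho_i)$. For large $i$, the point $\hat\theta_i$ is thus interior and $\nabla H_{\ell,i}(\hat\theta_i)=0$.

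\medskip\noindent\emph{Step 4: Laplace approximation.}
Let $f_j$ be the density of $\mu_j$, and identify $\eta_j$ with its density. Then $\lambda_i$ has density $f_\ell\,e^{H_{\ell,i}}$, where
\[
f_\ell=f_{j_0}e^{H_{j_0,\ell}}+\sum_{j_0<j\le\ell}\eta_j\,e^{H_{j,\ell}} .
\]
The function $f_{j_0}$ is positive and continuous. If $\delta=0$, the sum vanishes. If $\delta>0$, note that $\|\nabla R_z\|\le(p+4)R_z$ almost everywhere. For $j>j_0$, \eqref{eq:dom} then gives
\[
\|\nabla\eta_j\|\le\tfrac54(p+4)\pi_jR\le\tfrac53(p+4)\eta_j ,
\]
so the functions $\log\eta_j$ are uniformly Lipschitz. Applying \eqref{eq:grad}, with $\ell$ in place of $i$, to each term of $f_\ell$, we obtain uniformly for $\theta\in\B_i$
\[
|\log f_\ell(\theta)-\log f_\ell(\hat\theta_i)|\le o(1)+O(\ell^{5/9})\|\theta-\hat\theta_i\| .
\]
Here $\ell^{5/9}=O(i^{35/72})=o(i^{1/2})$.

Now put $u=i^{1/2}(\theta-\hat\theta_i)$. The images of $\B_i$ exhaust $\R^p$, because $i^{1/2}\rho_i\to\infty$. By the last display and \eqref{eq:hess}, the density of $\lambda_i'$ divided by its value at $\hat\theta_i$ converges pointwise to $\exp(-u^\top Ju/2)$. For large $i$ it is dominated by $\exp(1+\|u\|-u^\top Ju/4)$. By dominated convergence, the covariance of $u$ under the normalized $\lambda_i'$ tends to $J^{-1}$. Together with Step~1, this gives $iG_i\to J(\beta_\infty)^{-1}$. \qed

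\end{appendices}
\end{document}
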